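\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{res}[thm]{Result}
\theoremstyle{definition}
\newtheorem{dis}[thm]{Discussion}
\newtheorem*{defn}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hB}{\widehat B}
\newcommand{\hphi}{\widehat\phi}
\newcommand{\hPhi}{\widehat\Phi}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ws}{W_2^s}

\title{Approximation orders in $W_2^s(\R^d)$:\\ finite Strang--Fix conditions and shifted sum rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holtz and Ron characterized the approximation order of a finitely generated shift-invariant subspace of $W_2^s(\R^d)$ by means of infinite Gramian series that depend on $s$. We replace their criterion by one inequality between finitely many minors, which does not involve $s$, and show that the best order is attained and rational. We assume only quasianalytic decay of the generators, and this assumption is sharp. We then answer their question whether the sum rules (Condition $Z_k$) are necessary when a refinement equation has several solutions. For $d\ge2$ they are not, even if the Gramian is invertible. The necessary and sufficient condition in that case is a shifted form of the sum rules, and we find the optimal shift. Finally, we characterize the order in terms of the mask with no assumption on the Gramian.
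\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{General}

For $s\in\R$, the Sobolev space $\ws=W_2^s(\R^d)$ is normed by
$\|f\|_s^2:=\int(1+|\cdot|)^{2s}|\widehat f|^2$.
A finite column vector $\Phi$ with entries in $\ws$ generates the {\bf finitely generated shift-invariant (FSI) space} $S_\Phi$, the closed span in $\ws$ of the integer translates of these entries. Its dilates $S^h:=\{g(\cdot/h):g\in S_\Phi\}$ form a stationary ladder. Given $k>\max\{s,0\}$, one says that $\Phi$ {\bf provides approximation order $k$ in $\ws$} if
\[
\inf_{g\in S^h}\|f-g\|_s\le Ch^{k-s}\|f\|_k,\qquad f\in W_2^k,\quad h>0 .
\]
For $s=0$ this property was characterized by de Boor, DeVore and Ron \cite{BDR1,BDR4}, and for all real $s$ by Holtz and Ron \cite{HR}. The latter paper also attaches a {\it coherent approximation order} to the space $R(P)$ of all compactly supported solutions of a refinement equation $\hPhi(2\cdot)=P\hPhi$, and compares it with the sum rules of the mask $P$. We sharpen both parts of that theory. Statements from \cite{HR} are numbered as in its arXiv version.

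\subsection{Motivation}

Three issues are left unsettled in \cite{HR}. We describe each of them together with the result proved here.

\begin{dis}
{\bf(1)} The criterion of \cite{HR} involves a series over the whole lattice, with weights that depend on $s$. The order is shown there to pass to larger $s$ only in the presence of a superfunction whose Fourier transform is bounded away from zero near the origin \cite[Theorem 12, Proposition 28]{HR}. A related result of Zhao \cite{Z} derives simultaneous approximation from $L_p$-approximation for locally finite-dimensional spaces.

Theorem \ref{finite} shows that finitely many lattice points decide the matter, for all real $s$ at once and with no nondegeneracy assumption. It also shows that the positive orders provided are governed by a single rational number $\kappa$. The generators need only have quasianalytic decay, which includes compact support and exponential decay. In every non-quasianalytic class the conclusions fail (Theorem \ref{nonqa}). Every rational number $\ge1$ is the exact order of a pair of bivariate refinable splines (Proposition \ref{frac}).

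{\bf(2)} For a single solution whose Gramian is invertible on $\{0,\pi\}^d$, order $k$ is equivalent to Condition $Z_k$; see \cite{BDR4,J,Jiang}. It is asked in \cite[\S5.3.2]{HR} whether $Z_k$ is necessary for coherent order $k$ when $n:=\dim R(P)>1$.

Condition $Z_k$ requires a certain vector of trigonometric polynomials to be nonzero at the origin. We allow it a zero of order $j$, and call the resulting condition $Z_{k,j}$. Under the same invertibility assumption we prove (Theorem \ref{shifted})
\[
\text{coherent approximation order }k\quad\Longleftrightarrow\quad Z_{k,(n-1)(k-1)} .
\]
If $d=1$, the shift can be taken to be $0$, so the answer to the question is affirmative. If $d\ge2$, the shift $(n-1)(k-1)$ cannot be lowered for any $n,k\ge2$ (Theorem \ref{counter}), so the answer is negative.

{\bf(3)} Sum rules cease to characterize the order when the Gramian is singular. For one solution in one variable, a criterion that avoids this restriction is due to Jia, Riemenschneider and Zhou \cite{JRZ}. Theorem \ref{general} gives a criterion for every $d$, every trigonometric polynomial mask and every family of compactly supported solutions. It follows that the exact order is computable when the data are algebraic.
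\end{dis}

\subsection{Layout of this article}

In \S\ref{prelim} we fix notation and recall the characterization from \cite{HR}. Its finite form is proved in \S\ref{fsi}, where we also show that the decay assumption is sharp and exhibit fractional orders. Refinement equations are treated in \S\ref{ref}, first with invertible Gramians and then in general.

\section{Gramians: preliminaries}\label{prelim}

To treat ordinary and coherent orders together, we work with a nonzero $r\times n$ matrix $B$ whose entries lie in $\ws$. Put
\[
\Lambda:=2\pi\Z^d,\qquad \Lambda':=\Lambda\setminus0,\qquad \hB_\alpha:=\hB(\cdot+\alpha).
\]
The truncated Gramian, the Gramian, and the section by a finite set $I\subset\Lambda'$ are
\[
G_s^0:=\sum_{\alpha\in\Lambda'}|\cdot+\alpha|^{2s}\hB_\alpha\hB_\alpha^*,\qquad
G_s:=G_s^0+|\cdot|^{2s}\hB\hB^*,\qquad
G_I:=\sum_{\alpha\in I}\hB_\alpha\hB_\alpha^* .
\]
The letter $y$ always denotes a row vector of length $r$. For nonnegative functions, or functions with nonnegative Hermitian values, $X\lesssim Y$ means that $X\le CY$ {\it in some neighborhood of the origin}. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$. The symbol $O$ also refers to the origin.

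\begin{res}[{\cite[Theorem 21]{HR}}]\label{HRchar}
Let $n=1$ and $k>\max\{s,0\}$. Then $B$ provides approximation order $k$ in $\ws$ if and only if
\begin{equation}\label{crit}
\inf_y\frac{yG_s^0y^*}{yG_sy^*}\lesssim|\cdot|^{2k-2s}\quad\text{a.e.}
\end{equation}
\end{res}

Infima of quotients are taken over those $y$ for which the denominator is nonzero. If the columns of $B$ form a basis of $R(P)$, then $G_s$ is the combined Gramian of \cite[\S5.2]{HR}, and (\ref{crit}) is the definition of {\bf coherent approximation order} $k$. For arbitrary $n$ we therefore say that $B$ {\bf provides order $k$ in $\ws$} when (\ref{crit}) holds.

In all cases considered below, $\hB\ne0$ a.e.\ near the origin. Define
\[
\mu_s^2:=\inf_y\frac{yG_s^0y^*}{|y\hB|^2}.
\]
The left side of (\ref{crit}) equals $\mu_s^2/(\mu_s^2+|\cdot|^{2s})$. Since $k>s$, condition (\ref{crit}) is equivalent to
\begin{equation}\label{mu}
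\mu_s\lesssim|\cdot|^k\quad\text{a.e.}
\end{equation}

\section{FSI ladders}\label{fsi}

We first describe the admissible generators and the tool needed to handle them. The characterization follows, and then two examples that delimit it.

\subsection{Quasianalytic decay}

Let $M=(M_j)_{j\ge0}$ be a positive logarithmically convex sequence. It is {\bf quasianalytic} if
\[
\sum_j\frac{M_j}{(j+1)M_{j+1}}=\infty .
\]

\begin{defn}
$B$ has {\bf $M$-decay in $\ws$} if, for some $C$, each entry $\phi$ of $B$ satisfies
\[
\|x^\gamma\phi\|_s\le C^{|\gamma|+1}|\gamma|!\,M_{|\gamma|},\qquad\gamma\in\Z_+^d .
\]
\end{defn}

A compactly supported $B$ has $M$-decay, with $M\equiv1$, in every $\ws$ that contains its entries. The sequence $M_j=\prod_{i=1}^j\log(i+e)$ is still quasianalytic and allows decay like $e^{-|x|/\log|x|}$.

Let $\mathcal Q$ be the algebra of smooth functions $f$ on $\R^d$ that satisfy, for some $i$, estimates $|\partial^\gamma f|\le C^{|\gamma|+1}|\gamma|!\,M_{|\gamma|+i}$ on each compact set. If $M$ is quasianalytic, a nonzero $f\in\mathcal Q$ has only zeros of finite order, by the Denjoy--Carleman theorem. In particular, $f\neq0$ a.e. We use resolution of singularities in the form given by Bierstone and Milman.

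\begin{res}[{\cite[\S\S4--5]{BM}}]\label{resol}
Let $M$ be quasianalytic, and let finitely many nonzero real functions $f_i\in\mathcal Q$ be given. There is a smooth proper map $\sigma$ from a $d$-dimensional manifold onto a neighborhood of $0$ with the following property. Each point of the manifold is the center of a coordinate chart in which every $f_i\circ\sigma$ is a monomial times a smooth function without zeros.
\end{res}

(For several functions, one resolves their product.) Since $\sigma$ is proper and surjective, an inequality holds near $0$ exactly when its pullback holds near the compact set $\sigma^{-1}(0)$.

\subsection{A finite characterization of approximation power}

Let $\rho\ge1$ be the largest order of a minor of the $r\times\infty$ matrix $(\hB_\alpha)_{\alpha\in\Lambda}$ that does not vanish identically on $\R^d$. For finite $I\subset\Lambda'$, consider the $\rho\times\rho$ minors of $(\hB_\alpha)_{\alpha\in I\cup0}$. Let $D_I$ be the sum of the squared moduli of those that use no column of $\hB_0=\hB$. Let $N_I$ be the same sum over those that use exactly one such column.

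\begin{thm}\label{finite}
Let $M$ be quasianalytic, and suppose that the set $J$ of all $s$ for which $B$ has $M$-decay in $\ws$ is nonempty. Then there are a finite set $I\subset\Lambda'$ and a rational number $\kappa=\kappa(B)\ge0$ such that, for every $s\in J$:
\begin{itemize}
\item[(a)] $G_s^0\asymp G_I$;
\item[(b)] for every $k>0$,
\[
\mu_s\lesssim|\cdot|^k\ \text{a.e.}\quad\Longleftrightarrow\quad D_I\lesssim|\cdot|^{2k}N_I\quad\Longleftrightarrow\quad k\le\kappa .
\]
\end{itemize}
In particular, for $s\in J$ and $k>\max\{s,0\}$, $B$ provides order $k$ in $\ws$ if and only if $k\le\kappa$.
\end{thm}

For a single generator $\phi$, the middle condition reads $|\hphi(\cdot+\alpha)|\lesssim|\cdot|^k|\hphi|$, $\alpha\in I$. When $\hphi(0)\ne0$, these are finitely many of the Strang--Fix conditions.

\begin{proof}
Fix $s\in J$. For any cube $\Omega$, the Sobolev embedding theorem on the translates of $\Omega$ gives
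\[
\sum_{\alpha\in\Lambda}(1+|\alpha|)^{2s}\sup_\Omega\|\partial^\gamma\hB_\alpha\|^2\le\big(C^{|\gamma|+1}|\gamma|!\,M_{|\gamma|+d}\big)^2 .
\]
By Leibniz' rule, the Cauchy--Schwarz inequality and logarithmic convexity, the entries of $\hB$ and of
\[
H:=\sum_{\alpha\in\Lambda'}|\alpha|^{2s}\hB_\alpha\hB_\alpha^*
\]
lie in $\mathcal Q$, and the series converges locally uniformly with all derivatives. Let $H_I$ be its partial sum over $I$. Clearly $H\asymp G_s^0$ and $H_I\asymp G_I$.

Every minor of $(\hB_\alpha)_{\alpha\in\Lambda}$ is a lattice translate of a minor that avoids $\alpha=0$. Hence the maximal rank of $H$ is $\rho$. Let $e_\rho(X)$ be the $\rho$th elementary symmetric function of the eigenvalues of $X$, a polynomial in the entries of $X$. Put $F:=e_\rho(H)$ and $F_I:=e_\rho(H_I)$. Then $F$ is a nonzero element of $\mathcal Q$. The functions $F_I\ge0$ increase with $I$ and converge to $F$ with all derivatives.

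(a) Apply Result \ref{resol} to $F$. In a chart centered at a point of $\sigma^{-1}(0)$, write $F\circ\sigma=z^\gamma u$ with $u(0)\ne0$. Since $|F_I\circ\sigma|\le C|z^\gamma|$, Taylor's formula, applied in one variable at a time, gives $F_I\circ\sigma=z^\gamma u_I$ with $u_I$ smooth. As $I$ exhausts $\Lambda'$,
\[
\gamma!\,u_I(0)=\partial^\gamma(F_I\circ\sigma)(0)\longrightarrow\partial^\gamma(F\circ\sigma)(0)=\gamma!\,u(0)\ne0 .
\]
So for some $I$ and $c>0$ we have $F_I\circ\sigma\ge c\,F\circ\sigma$ near the center of the chart. By compactness of $\sigma^{-1}(0)$ and monotonicity in $I$, there are a single $I$ and $c>0$ with $F_I\ge cF$ near $0$.

At a point of this neighborhood where $F\ne0$, the matrices $H_I\le H$ both have rank $\rho$, hence the same range. On that range, the eigenvalues of $H^{-1/2}H_IH^{-1/2}$ are at most $1$ and have product $F_I/F\ge c$. Each of them is therefore at least $c$, that is, $H_I\ge cH$. By continuity this extends to the zeros of $F$, which proves (a) for our $s$.

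If $s'\in J$ leads in this way to the set $I'$, then $G_I\lesssim G_{s'}^0\asymp G_{I'}\lesssim G_s^0\asymp G_I$. Thus $I$ serves for all of $J$.

(b) By the Cauchy--Binet formula,
\[
e_\rho(G_I+t\hB\hB^*)=D_I+tN_I+\cdots .
\]
By (a), $D_I\not\equiv0$. Wherever $D_I\ne0$, the range of $G_I$ has the maximal dimension $\rho$ and so contains the columns of $\hB$. Inverting $G_I$ on this range, we get
\[
\sup_y\frac{|y\hB|^2}{yG_Iy^*}=\|\hB^*G_I^{-1}\hB\|,\qquad
\frac{N_I}{D_I}=\operatorname{trace}(\hB^*G_I^{-1}\hB).
\]
The two right sides agree up to a factor of at most $n$. Hence $N_I\not\equiv0$ and $\mu_s^2\asymp D_I/N_I$ a.e. Since $D_I$ and $N_I$ are continuous, the first equivalence follows.

Now apply Result \ref{resol} to $D_I$, $N_I$ and $|\cdot|^2$. Cover $\sigma^{-1}(0)$ by finitely many small charts centered on it. In each chart the three pullbacks are comparable to $|z^\gamma|$, $|z^{\gamma'}|$ and $|z^{\gamma''}|$, where $\gamma''\ne0$. Thus $D_I\lesssim|\cdot|^{2k}N_I$ holds exactly when $\gamma\ge\gamma'+k\gamma''$ componentwise in each chart. The positive solutions $k$ of these finitely many inequalities form an interval $(0,\kappa]$ with $\kappa$ rational, where we put $\kappa:=0$ if there are none.
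\end{proof}

\subsection{The decay assumption is sharp}

\begin{thm}\label{nonqa}
Suppose that $M$ is not quasianalytic, and let $d\ge1$ and $\tau>0$. There is a function $\phi$, with $M$-decay in every $\ws$, that provides order $k>\max\{s,0\}$ in $\ws$ if and only if $k\le\tau-s$.
\end{thm}

\begin{proof}
The standard construction of cutoff functions \cite[Theorem 1.3.5]{H} yields smooth $\eta_i\ge0$, $i\ge1$, such that $\eta_i=1$ on $\{2^{-i-1}\le|\xi|\le2^{-i}\}$, $\eta_i$ is supported in $\{2^{-i-2}\le|\xi|\le2^{-i+1}\}$, and $|\partial^\gamma\eta_i|\le C_i|\gamma|!\,M_{|\gamma|}$. With $\alpha_i:=(2^{i+1}\pi,0,\dots,0)$, put
\[
\hphi:=\sum_{i\ge1}\frac{2^{-i^2}}{C_i}\big(\eta_i+2^{-i\tau}\eta_i(\cdot-\alpha_i)\big).
\]
The factors $2^{-i^2}$ ensure $M$-decay in every $\ws$. At a small $\xi\ne0$, between one and four of the $\eta_i$ are nonzero, and for these $2^{-i\tau}|\xi+\alpha_i|^s\asymp|\xi|^{\tau-s}$. Hence $\mu_s\asymp|\cdot|^{\tau-s}$, and (\ref{mu}) gives the claim.
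\end{proof}

So outside the quasianalytic classes the best order may depend on $s$ and may be irrational.

\subsection{Example: splines of fractional order}

\begin{prop}\label{frac}
Let $a\ge g\ge1$ be integers and $\beta(t):=(1-e^{-it})/(it)$. Define $\Phi=(\phi_1,\phi_2)^T$ on $\R^2$ by
\[
\hphi_1(\xi):=\beta(\xi_1)^a\beta(\xi_2),\qquad
\hphi_2(\xi):=\xi_2^{\,g-1}\beta(\xi_1)^a\beta(\xi_1+\xi_2)^a .
\]
Then $\Phi$ is a refinable vector of compactly supported piecewise polynomials, and $\kappa(\Phi)=a/g$.
\end{prop}

\begin{proof}
The function $\phi_1$ is a tensor product B-spline, and $\phi_2$ is a multiple of a derivative of order $g-1<a$ of a sheared one. Both are refinable and lie in $L_2$.

By Theorem \ref{finite}(a), only finitely many $\alpha$ matter. The choices $y=(1,0)$ and $y=(0,1)$ give
\[
\mu_0\lesssim|\xi|^a+|\xi_2|\qquad\text{and}\qquad\mu_0\lesssim|\xi|^a/|\xi_2|^{g-1}.
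\]
Using the first bound when $|\xi_2|\le|\xi|^{a/g}$ and the second otherwise, we get $\mu_0\lesssim|\xi|^{a/g}$.

For the reverse estimate, restrict $\xi$ to the open set $0<\xi_1^{a/g}<\xi_2<2\xi_1^{a/g}$. With $\alpha:=(0,2\pi)$ and $\alpha':=(2\pi,-2\pi)$ we have there
\[
|\hphi_1(\xi+\alpha)|\asymp\xi_2,\qquad|\hphi_1(\xi+\alpha')|\asymp|\xi|^a\xi_2,\qquad
|\hphi_2(\xi+\alpha)|\asymp|\hphi_2(\xi+\alpha')|\asymp|\xi|^a .
\]
Given $y$, put $\epsilon:=|y\hPhi(\xi+\alpha)|+|y\hPhi(\xi+\alpha')|$, $u_1:=|y_1|\xi_2$ and $u_2:=|y_2||\xi|^a$. Then $u_1\lesssim\epsilon+u_2$ and $u_2\lesssim\epsilon+|\xi|^au_1$, uniformly in $y$. Hence $u_1+u_2\lesssim\epsilon$, and
\[
|y\hPhi(\xi)|\le u_1/\xi_2+u_2\,\xi_2^{g-1}/|\xi|^a\lesssim\epsilon\,|\xi|^{-a/g}.
\]
Thus $\mu_0\gtrsim|\xi|^{a/g}$ on this set.
\end{proof}

For $g>1$ this also supplies an example sought in \cite[\S4.8]{HR}: although $\hPhi(0)\ne0$, the smallest eigenvalue of the truncated Gramian does not give the order. Indeed, that eigenvalue is $O(|\cdot|^{2a})$, as the choice $y=(0,1)$ shows.

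\section{Vector refinement equations}\label{ref}

From now on $P$ is an $r\times r$ matrix of trigonometric polynomials, and $B\ne0$ is an $r\times n$ matrix of compactly supported distributions with
\[
\hB(2\cdot)=P\hB .
\]
The main cases are a single solution and a basis of $R(P)$. By Theorem \ref{finite}, the number $\kappa=\kappa(B)$ gives the ordinary or coherent order in every Sobolev space that contains $B$. Our task is to read $\kappa$ from $P$. We write $E:=\{0,1\}^d$ and $\Pi_m:=P(\cdot/2)\cdots P(\cdot/2^m)$, with $\Pi_0:=\Id$. We also use the B-spline symbols
\[
b_L(\xi):=\prod_{i=1}^d\Big(\frac{\sin(\xi_i/2)}{\xi_i/2}\Big)^{2L},\qquad
p_L(\xi):=\prod_{i=1}^d\cos^{2L}(\xi_i/2),\qquad b_L(2\cdot)=p_Lb_L .
\]

\subsection{Known results: Condition $Z_k$}

We call $B$ {\bf stable at} $\xi$ if the columns of the matrices $\hB(\xi+\alpha)$, $\alpha\in\Lambda$, span $\C^r$. For $B$ in $L_2$, this says that the Gramian is invertible at $\xi$.

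\begin{defn}
Let $k\ge1$ and $j\ge0$ be integers. The mask $P$ satisfies {\bf Condition $Z_{k,j}$} if there is a row $y$ of trigonometric polynomials, vanishing to order exactly $j$ at the origin, such that
\begin{equation}\label{Z}
\Delta_l(\xi):=y(2\xi)P(\xi+\pi l)-\delta_{l,0}\,2^jy(\xi)=O(|\xi|^{k+j}),\qquad l\in E .
\end{equation}
\end{defn}

This is a finite linear system for the Taylor coefficients of $y$ at $0$. Trigonometric polynomials realize all finite Taylor expansions, so $y$ may equally be any row that is analytic near $0$. Multiplying $y$ by $\xi_1$ shows that $Z_{k,j}$ implies $Z_{k,j+1}$.

Condition $Z_{k,0}$ is the usual Condition $Z_k$. If $R(P)$ is spanned by one $L_2$-solution that is stable on $\pi E$, then $Z_k$ is equivalent to order $k$ (\cite{BDR4}; see \cite[Result 48]{HR}). For several solutions, $Z_k$ implies coherent order $k$ provided $y(0)\hB(0)\ne0$ \cite[Corollary 52]{HR}. A partial converse, for $P(0)=\Id$, is stated in \cite[Theorem 53]{HR}; we return to it in Discussion \ref{disc}.

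\subsection{New results: shifted sum rules}

\begin{thm}\label{shifted}
Let $B$ be stable at $0$, and let $k\ge1$ be an integer.
\begin{itemize}
\item[(a)] $\kappa$ is an integer.
\item[(b)] If $P$ satisfies $Z_{k,j}$ for some $j$, then $\kappa\ge k$.
\item[(c)] If $B$ is stable on $\pi E$ and $\kappa\ge k$, then $P$ satisfies $Z_{k,(n-1)(k-1)}$. If moreover $d=1$, then $P$ satisfies $Z_k$.
\end{itemize}
\end{thm}

We first adapt the familiar passage between sum rules and Strang--Fix conditions.

\begin{lem}\label{pass}
Let $y$ be analytic near $0$. If (\ref{Z}) holds, then there is a row $c$ of homogeneous polynomials of degree $j$ such that
\begin{equation}\label{SF}
y\hB=c+O(|\cdot|^{k+j}),\qquad y\hB_\alpha=O(|\cdot|^{k+j}),\quad\alpha\in\Lambda' .
\end{equation}
The converse holds if $B$ is stable on $\pi E$.
\end{lem}

\begin{proof}
For $l\in E$ and $\alpha\in\Lambda$, the refinement equation gives
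\begin{equation}\label{ident}
(y\hB_{2\pi l+2\alpha})(2\xi)-\delta_{l,0}\,2^j(y\hB_\alpha)(\xi)=\Delta_l(\xi)\hB(\xi+\pi l+\alpha).
\end{equation}
Assume (\ref{Z}). The cases $l\ne0$ give the second part of (\ref{SF}) on $\Lambda\setminus2\Lambda$, and the case $l=0$ carries it from $\alpha$ to $2\alpha$. For $l=0$ and $\alpha=0$ we see that the Taylor terms of $y\hB$ of degree $<k+j$ vanish, except possibly those of degree $j$.

Conversely, (\ref{SF}) makes the left side of (\ref{ident}) $O(|\xi|^{k+j})$ for all $l$ and $\alpha$. By stability at $\pi l$, some $r$ columns of the matrices $\hB(\xi+\pi l+\alpha)$ form a matrix with bounded inverse near $\xi=0$. This gives (\ref{Z}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{shifted}]
Take $I$ from Theorem \ref{finite}, so that
\begin{equation}\label{dom}
\hB_\alpha\hB_\alpha^*\lesssim G_I\qquad\text{for each }\alpha\in\Lambda' .
\end{equation}
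By stability at $0$, the matrix $\hB\hB^*+G_I$ is invertible near $0$. The matrices $Y_\alpha:=\hB_\alpha^*(\hB\hB^*+G_I)^{-1}$ are real-analytic there, and every row $y$ satisfies
\begin{equation}\label{recon}
y=\sum_{\alpha\in I\cup0}(y\hB_\alpha)Y_\alpha .
\end{equation}
Consider the block matrix with $n$ rows
\[
A:=\big(Y_0\hB-\Id,\ (Y_0\hB_\alpha)_{\alpha\in I}\big).
\]
Let $A_i$ be the homogeneous term of degree $i$ in its Taylor series, and put $A^{(k)}:=(A_0,\dots,A_{k-1})$. We compare both $\kappa$ and the sum rules with the condition
\begin{equation}\label{rank}
\operatorname{rank}A^{(k)}(\theta)<n\qquad\text{for all unit vectors }\theta\in\R^d .
\end{equation}

{\it Step 1: $\kappa>k-1$ implies (\ref{rank}).}
Since $\hB$ is bounded near $0$, Theorem \ref{finite} shows that the smallest eigenvalue of $G_I$ is $O(|\cdot|^{2\kappa})$ a.e., hence everywhere by continuity. Fix $\theta$. By Rellich's theorem \cite[Chapter II, \S6]{K}, the Hermitian matrix $G_I(t\theta)$ has eigenvalues and orthonormal eigenvectors that are analytic in the real variable $t$. One of these eigenvalues is the smallest for all small $t>0$. Its left unit eigenvector $y(t)$ satisfies $y(t)\hB_\alpha(t\theta)=O(t^\kappa)$ for $\alpha\in I$. Analytic functions vanish to integer order, so by (\ref{dom})
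\begin{equation}\label{ray}
y(t)\hB_\alpha(t\theta)=O(t^k),\qquad\alpha\in\Lambda' .
\end{equation}
By (\ref{recon}), $c:=y(0)\hB(0)\ne0$.

We now combine dilates of $y$, a device borrowed from the proof of \cite[Theorem 53]{HR}. The operator $(\mathcal Ly)(t):=y(2t)P(t\theta)$ satisfies
\[
(\mathcal Ly)(t)\hB_\alpha(t\theta)=y(2t)\hB_{2\alpha}(2t\theta).
\]
So it preserves (\ref{ray}), and it multiplies the $i$th Taylor coefficient of $y(t)\hB(t\theta)$ by $2^i$. Replace $y$ by $\chi(\mathcal L)y$, where $\chi$ is a polynomial with $\chi(1)=1$ and $\chi(2^i)=0$ for $0<i<k$. Then (\ref{ray}) still holds, and $y(t)\hB(t\theta)=c+O(t^k)$. By (\ref{recon}), $y(t)=cY_0(t\theta)+O(t^k)$. Hence $cA(t\theta)=O(t^k)$, which means $cA^{(k)}(\theta)=0$.

{\it Step 2: (\ref{rank}) implies $\kappa\ge k$.}
For small $\xi\ne0$, choose a unit row $c$ with $cA^{(k)}(\xi/|\xi|)=0$. Taylor's formula gives $|cA(\xi)|\le C|\xi|^k$, with $C$ independent of the direction of $\xi$. Thus $y:=cY_0(\xi)$ satisfies $|y\hB(\xi)|\ge1/2$ and $yG_I(\xi)y^*\le C^2|\xi|^{2k}$. Theorem \ref{finite} gives $\kappa\ge k$.

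Steps 1 and 2 show that $\kappa>k-1$ implies $\kappa\ge k$, which is (a).

{\it Step 3: proof of (b).}
Let $y$ be as in Condition $Z_{k,j}$, and $c$ as in Lemma \ref{pass}. By (\ref{recon}), $y=cY_0+O(|\cdot|^{k+j})$. Since $y$ vanishes to order exactly $j$, we have $c\ne0$. By (\ref{SF}), $cA=O(|\cdot|^{k+j})$, that is, $cA^{(k)}=0$. So $A^{(k)}$ has rank $<n$ on the dense set where $c\ne0$, hence everywhere. Now use Step 2.

{\it Step 4: proof of (c).}
Each column of $A^{(k)}$ is homogeneous of degree at most $k-1$. By Step 1, the maximal rank $\varrho$ of $A^{(k)}$ on $\R^d$ is at most $n-1$. Choose a $(\varrho+1)\times\varrho$ submatrix that contains a nonzero minor of order $\varrho$. Its signed maximal minors, padded with zeros, form a row $c\ne0$ with $cA^{(k)}=0$, because all minors of order $\varrho+1$ vanish. (If $\varrho=0$, take any constant $c\neq0$.) The entries of $c$ are homogeneous of a common degree
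\[
j\le\varrho(k-1)\le(n-1)(k-1).
\]
If $d=1$, we divide $c$ by $\xi^j$ and so obtain $j=0$.

Now $cA=O(|\cdot|^{k+j})$. Hence $y:=cY_0$ satisfies (\ref{SF}), first for $\alpha\in I$, and then for all $\alpha\in\Lambda'$ by (\ref{dom}). It vanishes to order at least $j$, and to no higher order since $y\hB=c+O(|\cdot|^{k+j})$. Lemma \ref{pass} yields $Z_{k,j}$, and therefore $Z_{k,(n-1)(k-1)}$.
\end{proof}

\subsection{Condition $Z_k$ is not necessary}

\begin{thm}\label{counter}
Let $d,n,k\ge2$ and $1\le\nu<k$ be integers. There is an $n\times n$ trigonometric polynomial mask $P$ such that:
\begin{itemize}
\item[(i)] $P(0)=\Id$, $\dim R(P)=n$, $R(P)$ lies in $L_2$, and the combined Gramian is invertible everywhere;
\item[(ii)] $P$ provides coherent approximation order $k$;
\item[(iii)] $Z_{\nu+1,j}$ fails for every $j<(n-1)\nu$.
\end{itemize}
\end{thm}

The choice $\nu=k-1$ shows that the shift in Theorem \ref{shifted}(c) is optimal. The choice $\nu=1$ gives masks of arbitrarily high coherent order that do not even satisfy $Z_2$.

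\begin{proof}
Let $u_1,\dots,u_n$ be the standard basis of $\C^n$. Let $U(\xi)$ be the $n\times n$ matrix whose $i$th column is $\xi_2^\nu u_i-\xi_1^\nu u_{i+1}$ for $i<n$, and whose last column is zero. The polynomial rows $c$ with $cU=0$ are the polynomial multiples of
\[
c_*:=\big(\xi_1^{\nu(n-i)}\xi_2^{\nu(i-1)}\big)_{i=1}^n ,
\]
which has degree $(n-1)\nu$. By Hermite interpolation, choose a matrix $Q$ of trigonometric polynomials with
\[
Q(\xi)=O(|\xi|^k),\qquad Q(\xi+\pi l)=U(\xi)+O(|\xi|^k),\quad l\in E\setminus0 .
\]
We take $P:=p_k\Id+\varepsilon Q$ with $\varepsilon>0$ small.

(i) Since $P(0)=\Id$, the columns of the matrix $B$ defined by $\hB:=\lim_m\Pi_m$ form a basis of $R(P)$ (\cite{JJS}; see \cite[Theorem 38]{HR}). Let $\delta$ be the distance from $\xi$ to $\pi\Z^d$. For some $c_0>0$,
\[
\sum_{l\in E}p_k(\xi+\pi l)^2\le\prod_{i=1}^d\big(1-\tfrac12\sin^2\xi_i\big)\le1-c_0\delta^2 .
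\]
Both $p_k\|Q\|$ and $\|Q\|^2$ are at most $C\delta^2$. So, for small $\varepsilon$,
\[
\sum_{l\in E}(PP^*)(\cdot+\pi l)\le\Id .
\]
We continue as in Mallat's argument \cite{M}. The last inequality and the periodicity of $\Pi_{m-1}$ give
\[
\int_{2^m[-\pi,\pi]^d}\Pi_m\Pi_m^*\le\int_{2^{m-1}[-\pi,\pi]^d}\Pi_{m-1}\Pi_{m-1}^*\le\dots\le(2\pi)^d\,\Id .
\]
By Fatou's lemma, $B$ lies in $L_2$. For small $\varepsilon$, the matrix $P$ is invertible on $[-\pi/2,\pi/2]^d$. Since $\hB=\Pi_m\hB(\cdot/2^m)$ and $\hB(0)=\Id$, the matrix $\hB$ is invertible on $[-\pi,\pi]^d$. Hence $B$ is stable everywhere.

(ii) Put $j:=(n-1)\nu$ and $y:=c_*/b_k$. Then $y(2\cdot)p_k=2^jy$ and $y(2\cdot)U=0$. Also, $p_k$ vanishes to order at least $k$ on $\pi E\setminus0$. Thus (\ref{Z}) holds, and Theorem \ref{shifted}(b) applies.

(iii) Let $y$ satisfy $Z_{\nu+1,j}$, and let $c\ne0$ be its Taylor term of degree $j$. For $l\ne0$,
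\[
y(2\xi)P(\xi+\pi l)=\varepsilon2^jc(\xi)U(\xi)+O(|\xi|^{j+\nu+1}).
\]
Hence $cU=0$, which forces $j\ge(n-1)\nu$.
\end{proof}

\begin{dis}\label{disc}
{\bf(1)} For masks as in (i), \cite[Theorem 53]{HR} states that $Z_k$ follows from the existence of a {\it regular universal supervector}. This is a measurable $v$ with $v^*G_0v\asymp|v|^2$ and $v^*G_0^0v\lesssim|\cdot|^{2k}|v|^2$. For $d=2$, the vector $v=y^*$ from the proof of (ii) is of this kind, by Lemma \ref{pass}, Theorem \ref{finite}(a) and the relation $|y|\asymp|\cdot|^j$. That statement therefore needs the additional hypothesis, implicit in its proof, that $v$ is smooth and nonzero at the origin.

{\bf(2)} Neither stability assumption can be omitted from Theorem \ref{shifted}. Without stability at $0$, part (a) fails by Proposition \ref{frac}. The characteristic function of $[0,2]$ is stable at $0$ and provides order $1$, but its mask $(1+e^{-2i\xi})/2$ does not vanish at $\pi$ and so satisfies no $Z_{1,j}$.
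\end{dis}

\subsection{Approximation orders from the mask when Gramians are singular}

We now drop all stability assumptions. As in the study of smoothness by Ron and Shen \cite{RS}, the tool is the transfer operator
\[
T_PH:=\sum_{l\in E}(PHP^*)(\cdot/2+\pi l).
\]
Choose integers $a,\ell\ge0$ such that $\|P\|\le2^a$ on $\R^d$ and the frequencies of $P$ lie in $[-\ell,\ell]^d$. Put $L:=a+d$, $b:=b_L$ and $p:=p_L$. Let $\mathcal H$ be the real space of Hermitian $r\times r$ matrices of trigonometric polynomials with frequencies in $[-2(\ell+L),2(\ell+L)]^d$. It is invariant under $T_P$ and $T_{pP}$, and has dimension
\[
q:=r^2(4\ell+4L+1)^d .
\]

\begin{lem}\label{seed}
The finite linear system
\begin{equation}\label{sys}
W_0\in\mathcal H,\qquad T_{pP}W_0=W_0,\qquad W_0=b^2\hB\hB^*+O(|\cdot|^{2a+1})
\end{equation}
has exactly one solution, namely $W_0=\sum_{\alpha\in\Lambda}(b^2\hB\hB^*)(\cdot+\alpha)$.
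\end{lem}

\begin{proof}
The refinement equation shows that $B$ is supported in $[-\ell,\ell]^d$ and that $\|\hB\|\le C(1+|\cdot|)^a$. Moreover,
\begin{equation}\label{bdecay}
b\le C(1+|\cdot|)^{-2L},\qquad b(\xi+\alpha)\le C|\xi|^{2L}|\alpha|^{-2L}\quad(|\xi|\le1,\ \alpha\in\Lambda').
\end{equation}
So $b\hB$ is the Fourier transform of an $L_2$-matrix supported in $[-\ell-L,\ell+L]^d$, refinable with mask $pP$. The stated series is its Gramian. It therefore lies in $\mathcal H$ and is fixed by $T_{pP}$. By (\ref{bdecay}), it differs from $b^2\hB\hB^*$ by $O(|\cdot|^{4L})$.

Let $H$ be the difference of two solutions, so that $\|H\|\le C|\cdot|^{2a+1}$. Then
\[
H(\xi)=(T_{pP}^mH)(\xi)=\sum_\eta\frac{b(\eta)^2}{b(\eta/2^m)^2}\,\Pi_m(\eta)H(\eta/2^m)\Pi_m(\eta)^*,
\]
where $\eta$ runs over $(\xi+\Lambda)\cap2^m[-\pi,\pi)^d$. Since $b$ is bounded below on $[-\pi,\pi]^d$,
\[
\|H(\xi)\|\le C\,2^{2am}\,2^{-(2a+1)m}\sum_{\eta\in\xi+\Lambda}b(\eta)^2|\eta|^{2a+1}.
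\]
The series converges because $4L>2a+1+d$. Letting $m\to\infty$ gives $H=0$.
\end{proof}

The matrix $B$ enters (\ref{sys}) only through the Taylor coefficients of $\hB$ at $0$ of order at most $2a$. These merely specify which solutions are meant, and they are themselves obtained from $P$ by a finite linear system (\cite{JJS}; see \cite[Theorem 38]{HR}).

\begin{thm}\label{general}
Let $K\ge1$ be an integer, and let $W_0$ solve (\ref{sys}). Put
\[
W:=\sum_{m=0}^{q+K-1}T_P^mW_0,\qquad
W^0:=W-\sum_{m=0}^{q+K-1}\Pi_m\,W_0(\cdot/2^m)\,\Pi_m^* .
\]
Then, for every real $k\in(0,K]$, we have $k\le\kappa$ if and only if
\begin{equation}\label{maskcrit}
\lambda:=\inf_y\frac{yW^0y^*}{yWy^*}\lesssim|\cdot|^{2k}\quad\text{a.e.}
\end{equation}
\end{thm}

\begin{proof}
Take $s:=-2L$; then $B$ lies in $\ws$. By Lemma \ref{seed} and the refinement equation,
\[
T_P^mW_0=b^2(\cdot/2^m)\hB\hB^*+X_m,\qquad
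X_m:=\sum_{\alpha\in\Lambda'}b^2\Big(\frac{\cdot+\alpha}{2^m}\Big)\hB_\alpha\hB_\alpha^* .
\]
The matrix $\Pi_mW_0(\cdot/2^m)\Pi_m^*$ consists of those terms of $T_P^mW_0$ for which $\alpha\in2^m\Lambda$, including $\alpha=0$. With $X:=\sum_{m<q+K}X_m$, the bounds (\ref{bdecay}) therefore give
\begin{equation}\label{XW}
0\le W^0\le X\lesssim G_s^0,\qquad X-W^0\lesssim|\cdot|^{4L}G_s^0 .
\end{equation}

Let $I$ be as in Theorem \ref{finite}, and fix $m$ so large that $b(\alpha/2^m)\ne0$ for all $\alpha\in I$. Then $G_s^0\asymp G_I\lesssim X_m$. We have no bound on this $m$, so we reduce it by a linear recurrence. Let $\chi$ be the characteristic polynomial of $T_P$ on $\mathcal H$, and let $\sum_{i<q+K}c_it^i$ be the remainder of $t^m$ on division by
\[
\chi(t)\prod_{u=0}^{K-1}(t-4^{-u}).
\]
The $c_i$ are real. The Cayley--Hamilton theorem gives $T_P^mW_0=\sum_ic_iT_P^iW_0$. Since $b^2$ is even, the roots $4^{-u}$ give
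\[
b^2(\cdot/2^m)=\sum_ic_i\,b^2(\cdot/2^i)+O(|\cdot|^{2K}).
\]
Consequently $X_m-\sum_ic_iX_i$ equals $\hB\hB^*$ times a scalar function that is $O(|\cdot|^{2K})$. As all $X_i$ are nonnegative, (\ref{XW}) yields
\[
G_s^0\lesssim X+|\cdot|^{2K}\hB\hB^*\lesssim W^0+|\cdot|^{4L}G_s^0+|\cdot|^{2K}\hB\hB^* .
\]
Near the origin the middle term is absorbed by the left side. Hence
\[
W^0\lesssim G_s^0\lesssim W^0+|\cdot|^{2K}\hB\hB^* .
\]
Since $W^0+b^2\hB\hB^*\le W\lesssim G_s^0+\hB\hB^*$, we also get $W\asymp G_s^0+\hB\hB^*$. Dividing the corresponding quadratic forms and taking infima, we arrive at
\[
\lambda\lesssim\frac{\mu_s^2}{1+\mu_s^2}\lesssim\lambda+|\cdot|^{2K}\quad\text{a.e.}
\]
Theorem \ref{finite}(b) completes the proof.
\end{proof}

\begin{corol}
Suppose that the coefficients of $P$, and the Taylor coefficients of $\hB$ at $0$ of order at most $2a$, are algebraic numbers. Then $\kappa(B)$ can be computed from them in finitely many steps. In particular, the exact coherent approximation order of every mask with algebraic coefficients and $R(P)\ne0$ is computable.
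\end{corol}

\begin{proof}
The solution of (\ref{sys}) has algebraic coefficients. Let $k\ge0$ be rational, and take $K>k$. In the variables $x_i:=\tan(\xi_i/2^{q+K})$, the entries of $W$ and $W^0$ are rational functions, $\lambda$ is semialgebraic, and $|x|\asymp|\xi|$. A semialgebraic set is null exactly when its interior is empty. So (\ref{maskcrit}) is a first-order sentence over the reals, and so is the assertion that $\lambda=o(|x|^{2k})$ outside a null set. Both are decidable by the Tarski--Seidenberg theorem \cite{BCR}.

The first sentence says that $k\le\kappa$. The second says that $k<\kappa$, because a semialgebraic function of $|x|$ that tends to $0$ at $0$ is $O(|x|^\epsilon)$ for some $\epsilon>0$. Since $\kappa$ is rational, it is found by testing the nonnegative rationals in turn.
\end{proof}

\end{document}
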